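\documentclass{elsarticle}

\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}

\DeclareMathOperator{\RCAn}{RCA_0}
\DeclareMathOperator{\WKLn}{WKL_0}
\DeclareMathOperator{\WKL}{WKL}
\DeclareMathOperator{\ACAn}{ACA_0}
\DeclareMathOperator{\ATRn}{ATR_0}
\DeclareMathOperator{\WETR}{WETR}
\DeclareMathOperator{\SETR}{SETR}
\newcommand{\N}{\mathbb{N}}
\newcommand{\restr}[2]{#1\!\upharpoonright\!#2}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\begin{frontmatter}
\title{Short Proofs for the Strength of\\Effective Transfinite Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Over $\RCAn$, Uftring showed that Strong Effective Transfinite Recursion along a well-order $X$ is equivalent to $\Pi^0_2$-induction along $X$ and to the preservation of well-orders under $\alpha\mapsto\alpha^X$. He also showed that the weak version is equivalent to the disjunction of the strong one and Weak K\H{o}nig's Lemma. We give short and self-contained proofs of both theorems.
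\end{abstract}
\end{frontmatter}

\section{Introduction}

A transfinite recursion builds a set in stages indexed by a well-order $X$, where a formula $\varphi$ determines each stage from the earlier ones. For arithmetical $\varphi$, this leads to the system $\ATRn$ (cf.~\cite[Section~V.2]{Simpson}). \emph{Effective Transfinite Recursion} is the case of decidable $\varphi$, and it comes in two versions. The weak one ($\WETR$), considered by Dzhafarov et al.\ in \cite{DFSW}, requires $\varphi$ to be $\Delta^0_1$ no matter which set is substituted for the earlier stages. The strong one ($\SETR$), due to Freund \cite{Freund20}, requires this only for the set that the recursion actually produces.

In \cite[Theorems~5 and~15]{Uftring}, Uftring determined the strength of both versions for each fixed $X$. We reprove these results in full as Theorems~\ref{thm:SETR} and~\ref{thm:WETR}. Our proofs use nothing beyond basic properties of $\RCAn$.

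In Section~\ref{sec:SETR}, we treat $\SETR$. The longest argument in \cite{Uftring} derives this principle from the preservation of well-orders under $\alpha\mapsto\alpha^X$. It introduces a calculus of nested terms, assigns values over a partial order to these terms, and extracts a linear base from a non-terminating evaluation. We avoid these steps by deriving $\Pi^0_2$-induction instead. The base is then an explicit order on pairs of numbers, and the sequence in $\alpha^X$ is given by a single formula.

In Section~\ref{sec:WETR}, we treat $\WETR$. In \cite{Uftring}, its derivation from $\WKL$ is a termination proof with two applications of K\H{o}nig's Lemma. We apply $\WKL$ once, to a tree of approximate solutions, and do not even need $X$ to be well-founded. The reversal requires no new construction: Lemma~\ref{lem:tree} yields the reversals for both versions, which differ only in the choice of a tree.

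Several ingredients come from earlier work. Uftring's paper contains the ideas of ending a search when an earlier stage is seen to be wrong, of storing numbers in a tree without paths, and of measuring a stack of pending tasks in $\alpha^X$. Proposition~\ref{prop:ind-SETR} is essentially the argument of \cite[Proposition~6.13]{DFSW} and \cite[Theorem~5]{Freund20}, whose use of induction was analysed in \cite[Corollary~7]{Uftring}. Proposition~\ref{prop:ind-exp} is the familiar proof that exponentiation preserves well-orders in $\ACAn$ (cf.~\cite{Girard,Hirst94}), arranged so that $\Pi^0_2$-induction suffices. Proposition~\ref{prop:exp-ind} is related to two later papers. In \cite[Section~4]{Freund24}, Freund connects failures of transfinite $\Pi^0_2$-induction with descending $\Delta^0_2$-sequences, in the presence of $\Sigma^0_2$-induction. In \cite{CC}, Carlucci and Celli turn stagewise approximations into descending sequences in $\alpha^\omega$ in order to obtain Weihrauch reductions.

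\section{Strong Effective Transfinite Recursion}\label{sec:SETR}

We work in $\RCAn$ and allow number and set parameters in all formulas. A well-order is a linear order without infinite descending sequences. Finite objects are identified with their codes, where pairs are coded by Cantor's bijection. The symbol $<$ without an index compares numbers. We write $Z[l]$ for the first $l$ bits of the characteristic function of $Z$. By the normal form theorem \cite[Theorem~II.2.7]{Simpson}, each $\Sigma^0_1$-formula $\varphi(n,x,Z)$ is equivalent to $\exists l\ \varphi_0(n,x,Z[l])$ for some $\Delta^0_0$-formula $\varphi_0$. The index $0$ will always refer to this normal form.

\begin{definition}[Strong Effective Transfinite Recursion]
Let $X$ be a well-order. For $x\in X$, put $\restr{X}{x}:=\{y\in X\mid y<_X x\}$ and $Z^x:=Z\cap((\restr{X}{x})\times\N)$. We abbreviate
\[
H_\varphi(X,Y):\Longleftrightarrow Y=\{(x,n)\in X\times\N\mid\varphi(n,x,Y^x)\}.
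\]
The principle $\SETR_X$ states that some $Y$ satisfies $H_\varphi(X,Y)$ whenever $\varphi$ and $\psi$ are $\Sigma^0_1$-formulas with
\begin{equation}\label{eq:strong}
\forall n\ \forall x\in X\ \forall Z\ \big(H_\varphi(\restr{X}{x},Z)\to(\varphi(n,x,Z)\leftrightarrow\lnot\psi(n,x,Z))\big).
\end{equation}
\end{definition}

\begin{definition}[Exponentiation]
For well-orders $\alpha$ and $X$, the order $\alpha^X$ consists of the finite sequences $\langle(x_0,a_0),\dots,(x_{k-1},a_{k-1})\rangle$ with \emph{exponents} $x_0>_X\dots>_X x_{k-1}$ and \emph{coefficients} $a_i\in\alpha$ different from the least element $0_\alpha$. A sequence is smaller than its proper extensions. All other comparisons are decided at the first differing entry, by the exponents if these differ and by the coefficients otherwise.
\end{definition}

A formula $Q$ is \emph{progressive} if $(\forall y<_X x\ Q(y))\to Q(x)$ holds for all $x\in X$. By $\Pi^0_2$-induction along $X$ we mean that every progressive $\Pi^0_2$-formula holds on all of $X$. The aim of this section is the following result:

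\begin{theorem}[$\RCAn$]\label{thm:SETR}
For every well-order $X$, these statements are equivalent:
\begin{enumerate}[label=\alph*)]
\item $\SETR_X$,
\item $\Pi^0_2$-induction along $X$,
\item $\alpha^X$ is a well-order for every well-order $\alpha$.
\end{enumerate}
\end{theorem}

Propositions~\ref{prop:SETR-ind} and~\ref{prop:ind-SETR} will show that b) is equivalent to a), and Propositions~\ref{prop:ind-exp} and~\ref{prop:exp-ind} that it is equivalent to c). We first record a standard fact.

\begin{lemma}[$\RCAn$]\label{lem:least}
In a well-order, every non-empty $\Sigma^0_1$-definable subset has a least element. Hence, every weakly descending sequence is eventually constant.
\end{lemma}

\begin{proof}
Suppose that $\exists k\ \theta(x,k)$, with bounded $\theta$, defines a non-empty subset without least element. Given a pair $(x,k)$ that satisfies $\theta$, we can search for another one with a smaller first component. Iterating this yields a descending sequence. For the second claim, consider the range of the sequence.
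\end{proof}

For the rest of this section, fix a well-order $X$. The letters $p$ and $q$ range over $X\times\N$. The \emph{level} of $p=(x,n)$ is $|p|:=x$, and $q\prec p$ stands for $|q|<_X|p|$.

An \emph{enumeration} is a sequence $S_0\subseteq S_1\subseteq\dots$ of finite subsets of $X\times\N$. We write $p\in S$ for $\exists s\ (p\in S_s)$, without claiming that $S$ exists as a set. The enumeration is \emph{exhaustive} if $p\in S$ holds for all $p$. It is \emph{progressive} if $p\in S$ holds whenever $q\in S$ holds for all $q\prec p$.

\begin{lemma}[$\RCAn$]\label{lem:enum}
$\Pi^0_2$-induction along $X$ holds if and only if every progressive enumeration is exhaustive.
\end{lemma}

\begin{proof}
An enumeration is progressive precisely if the $\Pi^0_2$-formula $\forall n\ ((x,n)\in S)$ is, and it is exhaustive precisely if this formula holds on all of $X$. Every $\Pi^0_2$-formula $\forall n\,\exists m\ P(x,n,m)$ is equivalent on $X$ to one of this form: let $S_s$ consist of the pairs $(x,n)<s$ with $x\in X$ and $\exists m<s\ P(x,n,m)$.
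\end{proof}

Our first task is to derive induction from recursion. We will use the recursion to compute, for each $p$, a stage by which $p$ has been enumerated. This number is stored in the \emph{column}
\[
Z_p:=\{i\mid(x,(n,i))\in Z\}\qquad\text{for }p=(x,n),
\]
as a node of a binary tree $T$. An upper bound for it can be read off at the point where the column leaves $T$. Recall that a set $D$ is a \emph{path} of $T$ if $D[l]\in T$ for all $l$.

\begin{lemma}[$\RCAn$]\label{lem:tree}
Let $(S_s)$ be a progressive enumeration, and let $T$ be an infinite binary tree such that no finite set is a path of $T$. There are $\Sigma^0_1$-formulas $\varphi$ and $\psi$ with the following properties, for all $x\in X$ and all sets $Z$:
\begin{enumerate}[label=(\roman*)]
\item If no column of $Z$ is a path of $T$, then $\forall k\ (\varphi(k,x,Z)\leftrightarrow\lnot\psi(k,x,Z))$.
\item If $H_\varphi(\restr{X}{x},Z)$ holds, then no column of $Z$ is a path of $T$.
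\item If $H_\varphi(X,Y)$ holds for some $Y$, then $(S_s)$ is exhaustive.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $m$, let $D_m\subseteq\{0,\dots,m-1\}$ be the set of least code with $D_m[m]\in T$. Call $q$ \emph{faulty} in $Z$ if some $l$ satisfies $Z_q[l]\notin T$ and $q\notin S_l$. Clearly,
\begin{equation}\label{eq:faulty}
\text{if $Z_q$ is not a path and $q$ is not faulty in $Z$, then $q\in S$.}
\end{equation}
Let $M(p,Z)$ be the least $m$, if there is one, such that
\begin{equation}\label{eq:stop}
p\in S_m\quad\text{or}\quad\exists q,l<m\ \big(q\prec p\land Z_q[l]\notin T\land q\notin S_l\big).
\end{equation}
This condition is decidable and depends on $Z$ only through $Z^{|p|}$. Thus, we obtain $\Sigma^0_1$-formulas by setting
\begin{align*}
\varphi((n,i),x,Z)&:=\exists m\ \big(m=M((x,n),Z)\land i\in D_m\big),\\
\psi((n,i),x,Z)&:=\exists m\ \big(m=M((x,n),Z)\land i\notin D_m\big).
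\end{align*}

(i) It suffices to see that $M(p,Z)$ exists for every $p$. If some $q\prec p$ is faulty, then the second disjunct of (\ref{eq:stop}) holds for large $m$. Otherwise, (\ref{eq:faulty}) gives $q\in S$ for all $q\prec p$. Progressivity then yields $p\in S$, so the first disjunct holds for large $m$.

(ii) Each column of $Z$ is empty or one of the sets $D_m$. In particular, it is finite.

(iii) As in (ii), no column of $Y$ is a path. Hence, $M(p,Y)$ exists for every $p$, and we have $Y_p=D_{M(p,Y)}$. By (\ref{eq:faulty}), it is enough to show that no pair is faulty in $Y$. Otherwise, Lemma~\ref{lem:least} provides a faulty $p$ of least level. Put $m:=M(p,Y)$. Since no $q\prec p$ is faulty, (\ref{eq:stop}) gives $p\in S_m$. Since $Y_p[m]=D_m[m]$ lies in $T$, any $l$ with $Y_p[l]\notin T$ exceeds $m$ and therefore satisfies $p\in S_l$. So $p$ is not faulty, a contradiction.
\end{proof}

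\begin{proposition}[$\RCAn$]\label{prop:SETR-ind}
$\SETR_X$ implies $\Pi^0_2$-induction along $X$.
\end{proposition}

\begin{proof}
Given a progressive enumeration, apply Lemma~\ref{lem:tree} to the tree of all sequences $\langle1,\dots,1\rangle$, whose only path is $\N$. Properties (i) and (ii) give (\ref{eq:strong}). By $\SETR_X$ and (iii), the enumeration is exhaustive. We conclude by Lemma~\ref{lem:enum}.
\end{proof}

For the converse, we run the recursion and enumerate the pairs on which it has reached a decision.

\begin{proposition}[$\RCAn$]\label{prop:ind-SETR}
$\Pi^0_2$-induction along $X$ implies $\SETR_X$.
\end{proposition}

\begin{proof}
Assume (\ref{eq:strong}). By primitive recursion, we define an enumeration $(S_s)$ of decided pairs together with increasing sets $A_s\subseteq S_s$ of accepted pairs, starting from $S_0=A_0=\emptyset$. Call $l<s$ \emph{available} for $p$ at stage $s$ if $S_s$ contains every $q\prec p$ with $q<l$. A pair $p=(x,n)<s$ outside $S_s$ enters $S_{s+1}$ if
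\[
\varphi_0(n,x,A_s^x[l])\quad\text{or}\quad\psi_0(n,x,A_s^x[l])
\]
holds for some available $l$. If the first alternative holds for some available $l$, then $p$ enters $A_{s+1}$ as well. Decisions are never revised, i.e., $A_t\cap S_s=A_s$ for $s\leq t$.

Let $X'$ be $X$ or a segment $\restr{X}{z}$, and suppose that all pairs in $X'\times\N$ lie in $S$. For these pairs, $\exists s\ (p\in A_s)$ is equivalent to $\forall s\ (p\in S_s\to p\in A_s)$. So we can form the set $Y$ of accepted pairs in $X'\times\N$. If $\restr{X}{x}\subseteq X'$ and $l$ is available for $(x,n)$ at stage $s$, then
\begin{equation}\label{eq:use}
A_s^x[l]=Y^x[l].
\end{equation}
We claim that $H_\varphi(X',Y)$ holds. Applying (\ref{eq:use}) at the stage where $(x,n)\in X'\times\N$ is decided, we get $\varphi(n,x,Y^x)$ if $(x,n)\in Y$, and $\psi(n,x,Y^x)$ if $(x,n)\notin Y$. So if the claim fails, there are $x\in X'$ and $n$ with $(x,n)\notin Y$ and $\varphi(n,x,Y^x)$. Choose $x$ least by Lemma~\ref{lem:least}. Then $H_\varphi(\restr{X}{x},Y^x)$ holds, while $\varphi(n,x,Y^x)$ and $\psi(n,x,Y^x)$ are both true. This contradicts (\ref{eq:strong}).

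It remains to show that $(S_s)$ is exhaustive, since we may then take $X'=X$. By Lemma~\ref{lem:enum}, we only have to check progressivity. Let $p=(x,n)$, assume $q\in S$ for all $q\prec p$, and form $Y=Y^x$ for $X'=\restr{X}{x}$. The claim and (\ref{eq:strong}) provide an $l$ with $\varphi_0(n,x,Y[l])$ or $\psi_0(n,x,Y[l])$. By $\Sigma^0_1$-bounding, $l$ is available for $p$ at some stage $s>p$. Now (\ref{eq:use}) yields $p\in S_{s+1}$.
\end{proof}

We turn to exponentiation.

\begin{proposition}[$\RCAn$]\label{prop:ind-exp}
$\Pi^0_2$-induction along $X$ implies that $\alpha^X$ is a well-order for every well-order $\alpha$.
\end{proposition}

\begin{proof}
Suppose that $(f_n)$ descends in $\alpha^X$. Call a finite sequence \emph{stable} if it is an initial segment of $f_n$ for all large $n$. This is a $\Sigma^0_2$-property, and the empty sequence has it.

Every stable $\sigma$ has a stable extension by one entry. Indeed, for large $n$, we have $f_n>_{\alpha^X}f_{n+1}\geq_{\alpha^X}\sigma$, so $f_n$ properly extends $\sigma$. Let $(x_n,a_n)$ be the entry of $f_n$ that follows $\sigma$. These entries weakly descend in the lexicographic order. By Lemma~\ref{lem:least}, first $x_n$ and then $a_n$ becomes constant.

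Consequently, the last exponents of non-empty stable sequences form a non-empty $\Sigma^0_2$-definable subset of $X$ without least element. Its complement is given by a progressive $\Pi^0_2$-formula, which contradicts induction.
\end{proof}

The remaining direction rests on the following idea. If a progressive enumeration misses $p$, then it also misses some $q\prec p$. Passing repeatedly to the first such $q$ would produce a descending sequence in $X$. We can only guess these pairs, but each correction of a guess will be a descent in $\alpha^X$.

\begin{proposition}[$\RCAn$]\label{prop:exp-ind}
If $\alpha^X$ is a well-order for every well-order $\alpha$, then $\Pi^0_2$-induction along $X$ holds.
\end{proposition}

\begin{proof}
In view of Lemma~\ref{lem:enum}, suppose for contradiction that $(S_s)$ is progressive and $p_0\notin S$. Let $0_X$ be the least element of $X$. By progressivity, all pairs of level $0_X$ lie in $S$. For $p$ of any other level, our guess at stage $s$ is
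\[
c_s(p):=\text{the pair $q$ of least code with $q\prec p$ and $q\notin S_s$}.
\]
It exists because $S_s$ is finite, and its code weakly increases with $s$.

Let $\alpha$ consist of a least element $0_\alpha$ and all $(p,t)$ such that $|p|\neq0_X$, $p\notin S_t$, and $c_r(p)<c_t(p)$ for all $r<t$. We order these pairs by
\[
(p,t)<_\alpha(p',t'):\Longleftrightarrow p<p'\text{ or }(p=p'\text{ and }t>t').
\]
This is a well-order. Indeed, a descending sequence would end in a tail of the form $(p,t_0),(p,t_1),\dots$ with $t_0<t_1<\dots$. Then $p\notin S_{t_j}$ holds for all $j$, so $p\notin S$. By progressivity, there is a $q\prec p$ with $q\notin S$. But then $q$ bounds the strictly increasing sequence $c_{t_0}(p)<c_{t_1}(p)<\dots$, which is impossible.

For $p\notin S_s$ with $|p|\neq0_X$, put $a_s(p):=(p,t)$, where $t\leq s$ is least with $c_t(p)=c_s(p)$. This is an element of $\alpha$. If also $p\notin S_{s+1}$, then
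\begin{equation}\label{eq:coeff}
\begin{aligned}
a_{s+1}(p)&=a_s(p)&&\text{if }c_{s+1}(p)=c_s(p),\\
a_{s+1}(p)&=(p,s+1)<_\alpha a_s(p)&&\text{otherwise.}
\end{aligned}
\end{equation}

The \emph{chain} at stage $s$ is the sequence $p_0\succ p_1\succ\dots\succ p_k$ with $p_{i+1}:=c_s(p_i)$, continued until the level $0_X$ is reached. This happens after finitely many steps because $X$ is a well-order, so the chain can be computed from $s$. None of its entries lies in $S_s$. We set
\[
f_s:=\big\langle(|p_0|,a_s(p_0)),\dots,(|p_{k-1}|,a_s(p_{k-1}))\big\rangle\in\alpha^X.
\]
If the chains at stages $s$ and $s+1$ coincide, then (\ref{eq:coeff}) gives $f_{s+1}=f_s$. Suppose that they differ. Both begin with $p_0$ and end at their first entry of level $0_X$. Hence, they agree up to some $p_i$ with $c_{s+1}(p_i)\neq c_s(p_i)$. By (\ref{eq:coeff}), the first difference between $f_s$ and $f_{s+1}$ is the coefficient at position $i$, and we get $f_{s+1}<_{\alpha^X}f_s$.

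Since $\alpha^X$ is a well-order, Lemma~\ref{lem:least} shows that $f_s$ is eventually constant. So the chain is eventually constant as well. Its last entry is then a pair of level $0_X$ that never enters $S$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:SETR}.

\section{Weak Effective Transfinite Recursion}\label{sec:WETR}

The weak principle places a stronger demand on the formulas of the recursion:

\begin{definition}[Weak Effective Transfinite Recursion]
The principle $\WETR_X$ states that some $Y$ satisfies $H_\varphi(X,Y)$ whenever $\varphi$ and $\psi$ are $\Sigma^0_1$-formulas with
\begin{equation}\label{eq:weak}
\forall n\ \forall x\in X\ \forall Z\ \big(\varphi(n,x,Z)\leftrightarrow\lnot\psi(n,x,Z)\big).
\end{equation}
\end{definition}

\begin{theorem}[$\RCAn$]\label{thm:WETR}
For every well-order $X$, these statements are equivalent:
\begin{enumerate}[label=\alph*)]
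\item $\WETR_X$,
\item $\WKL$ or $\SETR_X$.
\end{enumerate}
\end{theorem}

The definition of $\WETR_X$ makes sense for any binary relation $<_X$ on a set $X$. Under $\WKL$, very little has to be assumed about this relation.

\begin{proposition}[$\WKLn$]\label{prop:WKL}
$\WETR_X$ holds whenever $<_X$ has no cycles.
\end{proposition}

\begin{proof}
Assume (\ref{eq:weak}). Let $U$ consist of the sequences $Z[s]$, for $s\in\N$ and finite $Z\subseteq X\times\N$, such that all $(x,n)<s$ with $x\in X$ and all $l\leq s$ satisfy
\begin{equation}\label{eq:approx}
\varphi_0(n,x,Z^x[l])\to(x,n)\in Z\qquad\text{and}\qquad\psi_0(n,x,Z^x[l])\to(x,n)\notin Z.
\end{equation}
This is a decidable condition on $Z[s]$ that is inherited by initial segments. So $U$ is a binary tree.

To find a node of length $s$, list the pairs $(x,n)<s$ with $x\in X$ so that $(y,m)$ precedes $(x,n)$ whenever $y<_X x$. Such a list exists because there are no cycles. Starting with $Z=\emptyset$, go through the list and add $(x,n)$ to $Z$ if $\varphi_0(n,x,Z^x[l])$ holds for some $l\leq s$. The set $Z^x$ does not change afterwards, so the final $Z$ satisfies the first implication in (\ref{eq:approx}). It satisfies the second one, too, since $(x,n)\in Z$ entails $\varphi(n,x,Z^x)$ and hence $\lnot\psi(n,x,Z^x)$.

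By $\WKL$, the tree $U$ has a path $Y\subseteq X\times\N$. By (\ref{eq:approx}), $\varphi(n,x,Y^x)$ implies $(x,n)\in Y$, and $\psi(n,x,Y^x)$ implies $(x,n)\notin Y$. Together with (\ref{eq:weak}), this is $H_\varphi(X,Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WETR}]
We get $\WETR_X$ from $\WKL$ by Proposition~\ref{prop:WKL}, and from $\SETR_X$ because (\ref{eq:weak}) implies (\ref{eq:strong}).

Conversely, assume that $\WETR_X$ holds and that $\WKL$ fails. Given a progressive enumeration, apply Lemma~\ref{lem:tree} to an infinite binary tree without paths. Property (i) now applies to every set $Z$ and gives (\ref{eq:weak}). By $\WETR_X$ and (iii), the enumeration is exhaustive. Lemma~\ref{lem:enum} and Proposition~\ref{prop:ind-SETR} yield $\SETR_X$.
\end{proof}

Finally, we recover the results of \cite{Uftring} on $\SETR$ and $\WETR$, which assert the respective principle for all well-orders. Only here do we need an outside result: over $\RCAn$, arithmetical comprehension is equivalent to the statement that $\alpha^X$ is a well-order for all well-orders $\alpha$ and $X$ (cf.~\cite[Theorem~2.6]{Hirst94}).

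\begin{corollary}[$\RCAn$]
$\SETR$ is equivalent to $\ACAn$. Moreover, $\WETR$ is equivalent to $\WKL$ and to its own extension to all well-founded relations.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:SETR} and the cited result. Well-founded relations have no cycles, so $\WKL$ implies the extension of $\WETR$ by Proposition~\ref{prop:WKL}, and the extension trivially implies $\WETR$. By Theorem~\ref{thm:WETR}, $\WETR$ implies $\WKL$ or $\SETR$. In the latter case we have $\ACAn$, which again proves $\WKL$.
\end{proof}

\end{document}
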